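\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ars}{{\mathfrak a^{rs}}}
\newcommand{\grs}{{\mathfrak g_1^{rs}}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tE}{\widetilde E}
\newcommand{\on}{\operatorname}
\newcommand{\IC}{\on{IC}}
\newcommand{\OGr}{\on{OGr}}
\newcommand{\prim}{\mathrm{prim}}

\begin{document}

\title[Quadrics and nilpotent orbits of order three]{Intersections of quadrics, isotropic subspaces, and nilpotent orbits of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

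\begin{abstract}
Chen, Vilonen and Xue decomposed the monodromy of certain families of complete intersections of quadrics attached to the symmetric pair $(SL(N),SO(N))$, $N$ odd. They also showed that the IC complexes of the irreducible summands have Fourier transforms supported on matrices of cube zero. We give a short self-contained proof of both results. The support theorem follows, with no division into cases, from a translation invariance of the equations that describe the families in terms of isotropic subspaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main results of Chen, Vilonen and Xue \cite{CVX} on Springer theory for a split symmetric pair. The setting is the following. Let $N=2n+1\geq3$, let $V=\bC^N$ with the standard symmetric form $\langle\,,\rangle$, and let $K=SO(V)$. Then $\mathfrak{sl}(V)=\fg_0\oplus\fg_1$, where $\fg_0$ consists of the skew-symmetric and $\fg_1$ of the traceless symmetric matrices. Let $\grs\subset\fg_1$ be the set of matrices with distinct eigenvalues, and put
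\[
\cN_1^3=\{y\in\fg_1\mid y^3=0\}.
\]
The Fourier transform $\fF$ matches the simple $K$-equivariant perverse sheaves on the nilpotent cone of $\fg_1$ with certain representations of extended braid groups \cite{CVX2}. That result does not tell us which nilpotent orbit belongs to a given representation. This question is studied in \cite{CVX1} for orbits of order two, and in \cite{CVX} for orbits of order three.

The local systems considered in \cite{CVX} come from families $X_m\to\grs$ of complete intersections of $m$ quadrics, and from double covers $\tX_m\to X_m$. Theorems 4.1 and 4.2 of that paper decompose the primitive cohomology of these families into explicit irreducible local systems $E^N_{ij}$ and $\tE^N_{ij}$. Its Theorem 5.1 states that
\begin{equation}\label{main}
\fF(\IC(\fg_1,E^N_{ij}))\ \text{ and }\ \fF(\IC(\fg_1,\tE^N_{ij}))\ \text{ have support in }\cN_1^3 .
\end{equation}
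We prove these statements in full, as Theorems \ref{decomposition}, \ref{irreducible} and \ref{support}.

The only earlier proof of \eqref{main} known to us is the original one, which has four cases. The families $X_{2k-1}$ and $X_{2k}$ are identified with two families of Hessenberg varieties. The cover $\tX_{2k-1}$ is treated by means of an IC sheaf on a quotient stack, and $\tX_{2k}$ needs in addition a quadric bundle and another Hessenberg family. The decomposition theorem and a determination of the images of the dual families then finish the proof.

Our argument uses one construction for all $m$. We extend $\tX_m$ to a proper family $Z_m\to\fg_1$ whose points are triples $(x,U,\ell)$, with $U\subset V$ isotropic and $\ell\in U^*$. The main observation is that
\[
\text{the equations of $Z_m$ involve $x$ only through the induced map $U\to V/U$.}
\]
So they are invariant under translation by all $z\in\fg_1$ with $zU\subset U$. The Fourier transform is therefore supported on matrices $y$ which, for some $U$, are orthogonal to all these $z$. Such a $y$ maps $V\to U^\perp\to U\to0$, and hence $y^3=0$. We do not need the decomposition theorem, any information on the singularities of $Z_m$, or any computation with nilpotent orbits.

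The monodromy is computed in \cite{CVX} by putting Terasoma's theory \cite{T} of abelian covers and hyperplane configurations into families, and then quoting his formula for the cohomology. We treat one sign character at a time. Both the formula and its equivariant twist can then be read off from the two explicit maps \eqref{two maps}, for $X_m$ and $\tX_m$ at once.

Several ingredients come from earlier work. The subspaces spanned by $v,xv,\dots,x^{k-1}v$ are used in \cite[Theorem 2.5]{CVX}. Recording a double cover by a linear form, and descending to a quotient bundle before applying $\fF$, is a device from \cite[\S3.2]{CVX1}, where it is applied to Fano varieties and orbits of order two. A related descent occurs in \cite[\S5]{CVX}, and the stabilizer of $U\subset U^\perp$ is used for parabolic induction in \cite[\S3]{CVX2}. What we add is the family $Z_m$ and its invariance under this one parabolic subalgebra. The description of the cohomology by exterior powers is due to Terasoma, and our proof of it is close to the treatment of hyperelliptic loci in \cite[\S2]{GSSZ} and \cite[\S2]{SXZ}. The density of hyperelliptic monodromy is due to A'Campo \cite{A}; we reprove it by the usual transvection argument, cf.\ \cite[\S4.4]{D}. None of these results is assumed below.

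In \S\ref{sec-Z} we construct $Z_m$. In \S\ref{sec-covers} we compute the cohomology of $\tX_m$, and in \S\ref{sec-monodromy} we split it into irreducible local systems. In \S\ref{sec-FT} we prove \eqref{main}. The finer matchings and the conjectures of \cite[\S5.3, \S6]{CVX} are not considered here.

\section{Intersections of quadrics and isotropic subspaces}\label{sec-Z}

In this section we recall the families $X_m$ and $\tX_m$, and we extend the second one over all of $\fg_1$.

\subsection{The families $X_m$ and $\tX_m$}
For $x\in\fg_1$ and $s\geq0$, let $q_s$ be the quadratic form $q_s(v)=\langle x^sv,v\rangle$; we leave $x$ out of the notation. Let $1\leq m\leq N-1$ and put
\[
r=N-m-1 .
\]
The $K$-equivariant families $X_m$ and $\tX_m$ over $\grs$ have fibers
\begin{align*}
X_{m,x}&=\{[v]\in\bP(V)\mid q_0(v)=\dots=q_{m-1}(v)=0\},\\
\tX_{m,x}&=\{[v:\epsilon]\in\bP(V\oplus\bC)\mid q_0(v)=\dots=q_{m-1}(v)=0,\ q_m(v)=\epsilon^2\}.
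\end{align*}
In an orthonormal eigenbasis of $x$ these equations are linear in the squares of the coordinates, and each maximal minor of the coefficient matrix is, up to sign, a nonzero Vandermonde determinant. By the Jacobian criterion both families are smooth of relative dimension $r$. We have $X_m=\tX_m/\sigma$, where $\sigma[v:\epsilon]=[v:-\epsilon]$.

Let $P(X_m)$ and $P(\tX_m)$ be the local systems of primitive cohomology, that is, $H^r$ of the fibers modulo the classes coming from the ambient projective space. All cohomology has complex coefficients.

\subsection{The family $Z_m$}
Write
\[
m=2k-2+e,\qquad 1\leq k\leq n,\quad e\in\{1,2\},
\]
and let $\OGr_k$ be the variety of isotropic $k$-dimensional subspaces of $V$. Define $Z_m$ to be the variety of triples $(x,U,\ell)$, with $x\in\fg_1$, $U\in\OGr_k$ and $\ell\in U^*$, such that
\begin{equation}\label{Z}
\dim(U+xU)\leq k+1,\qquad q_{e-1}|_U=0,\qquad q_e|_U=\ell^2 .
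\end{equation}
It is finite over $\fg_1\times\OGr_k$, so the projection $\pi:Z_m\to\fg_1$ is proper.

\begin{proposition}\label{X=Z}
There is a homeomorphism $\tX_m\to\pi^{-1}(\grs)$ over $\grs$.
\end{proposition}

\begin{proof}
Let $x\in\grs$. No eigenvector of $x$ is isotropic, so no nonzero isotropic subspace is $x$-stable. It follows that
\begin{equation}\label{independent}
\begin{gathered}
\text{if $v\neq0$ and $v,xv,\dots,x^sv$ span an isotropic subspace,}\\
\text{then these vectors are linearly independent.}
\end{gathered}
\end{equation}
Hence a point $[v]\in X_{2k-1,x}$ gives a subspace $U=\on{span}(v,xv,\dots,x^{k-1}v)$ in $\OGr_k$ with $\dim(U+xU)\leq k+1$.

Every such $U$ arises from exactly one $[v]$. To see this, put
\[
U_s=\{v\in V\mid v,xv,\dots,x^sv\in U\}.
\]
Then $U_{s+1}$ is the kernel of $x^{s+1}:U_s\to(U+xU)/U$, so the dimension drops by at most one at each step. Now $\dim U_0=k$, and $U_k=0$ by \eqref{independent}. Thus $\dim U_s=k-s$ for $0\leq s\leq k$, and $U_{k-1}$ is the required line.

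In the basis $v,\dots,x^{k-1}v$, the form $q_s|_U$ has Gram matrix $(q_{s+i+j}(v))_{0\leq i,j<k}$. So the second condition in \eqref{Z} says that $[v]\in X_{m,x}$. When it holds we have $q_e|_U=q_m(v)\lambda^2$, where $\lambda\in U^*$ is the last coordinate in this basis. The third condition then says that $\ell=\epsilon\lambda$ with $\epsilon^2=q_m(v)$. As $\epsilon\lambda$ does not change when $(v,\epsilon)$ is rescaled, we obtain a bijective morphism
\[
\tX_m\to\pi^{-1}(\grs),\qquad (x,[v:\epsilon])\mapsto(x,U,\epsilon\lambda).
\]
It is proper, and hence a homeomorphism.
\end{proof}

\begin{remark}
The Hessenberg families $\on{Hess}^{O,\perp}_k$ ($e=1$) and $\on{Hess}^{E,\perp}_k$ ($e=2$) of \cite{CVX} consist of the triples $(x,U',U)$, where $U'$ is a hyperplane in $U\in\OGr_k$, $xU'\subset U$ and $q_{e-1}|_U=0$. They are vector bundles over flag varieties, hence smooth. Over $\grs$ we must have $U'=U_1$, so there they receive a proper bijective morphism from $X_m$. This is an isomorphism by Zariski's main theorem, which recovers \cite[Theorem 2.5]{CVX}. We will not use it.
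\end{remark}

\section{Double covers of projective spaces and hyperelliptic curves}\label{sec-covers}

In this section we express the equivariant local system $P(\tX_m)$ in terms of hyperelliptic curves.

\subsection{Notation}
Let $\ars\subset\grs$ be the set of diagonal matrices $a=(a_1,\dots,a_N)$, and put $p(t)=\prod_i(t-a_i)$. Let $D=\{\pm1\}^N$ be the group of diagonal sign matrices. Its characters are $\chi_S(\zeta)=\prod_{i\in S}\zeta_i$, for $S\subset[1,N]$. Let $\Gamma\subset K$ be the group of matrices $w\zeta$ of determinant one, with $w\in S_N$ and $\zeta\in D$.

An orthonormal eigenbasis of $x\in\grs$ is unique up to order and signs, so $\grs=K\times^\Gamma\ars$. A $K$-equivariant local system on $\grs$, or representation of $\pi_1^K(\grs,a)$, is therefore the same as a $\Gamma$-equivariant local system on $\ars$.

In this section and the next we work over $\ars$. For a proper family $Y\to\ars$ we write $H^*(Y)$ for the sheaf of cohomology groups of the fibers. Products of families are taken over $\ars$.

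\subsection{Families of curves}
For nonempty $S\subset[1,N]$ consider the families
\[
C_S:\ y^2=\prod_{i\in S}(t-a_i),\qquad\qquad T_S:\ c^2=\prod_{i\in S}p'(a_i).
\]
Here $C_S$ stands for the family of smooth projective models, and $T_S$ is an unramified double cover of $\ars$. Let $H_S=H^1(C_S)$, a symplectic local system, and let $L_S$ be the rank one summand of $H^0(T_S)$ on which $c\mapsto-c$ acts by $-1$. An element $w\zeta\in\Gamma$ acts by
\[
C_{S,a}\to C_{wS,wa},\ (t,y)\mapsto(t,y),\qquad
T_{S,a}\to T_{wS,wa},\ c\mapsto\chi_S(\zeta)c .
\]
The cover $T_{[1,N]}$ has the section $c=(\sqrt{-1})^n\prod_{i<j}(a_i-a_j)$, which is $\Gamma$-invariant because $\det(w\zeta)=1$. Thus, compatibly with $\Gamma$,
\begin{equation}\label{complement}
L_{[1,N]}\cong\bC,\qquad L_S\cong L_{S^c}\quad\text{if } S^c:=[1,N]\setminus S\neq\emptyset .
\end{equation}
For the second isomorphism we use the canonical identifications $L_S\otimes L_{S^c}=L_{[1,N]}$ and $L_S\otimes L_S=\bC$.

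\subsection{The cohomology of $\tX_m$}
The group $D$ acts on the fibers of $\tX_m$ over $\ars$ by $[v:\epsilon]\mapsto[\zeta v:\epsilon]$. Note that $-1\in D$ acts as $\sigma$.

\begin{proposition}\label{wedge}
There is a $\Gamma$-equivariant isomorphism
\[
P(\tX_m)\cong\bigoplus_{S\neq\emptyset}\wedge^rH_S\otimes L_S ,
\]
under which $\sigma$ acts on the summand indexed by $S$ as $(-1)^{|S|}$.
\end{proposition}

\begin{proof}
As in the classical theory of elliptic coordinates, attach to $v\in V$ the polynomial $f_v$ defined by
\[
\frac{f_v(t)}{p(t)}=\sum_{i=1}^N\frac{v_i^2}{t-a_i}=\sum_{s\geq0}q_s(v)\,t^{-s-1}.
\]
It is the unique polynomial of degree less than $N$ such that
\begin{equation}\label{values}
f_v(a_i)=p'(a_i)\,v_i^2\qquad(1\leq i\leq N).
\end{equation}
Let $R_r$ be the space of polynomials of degree at most $r$. For $f\in R_r$ write $f(a_\infty)$ for the coefficient of $t^r$, and write $v_\infty=\epsilon$. The equations of $\tX_m$ say precisely that
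\begin{equation}\label{degree}
f_v\in R_r,\qquad f_v(a_\infty)=v_\infty^2 .
\end{equation}
Hence $[v:\epsilon]\mapsto[f_v]$ identifies $\tX_{m,a}/D$ with $\bP(R_r)$. The $D$-invariant cohomology is thus spanned by the powers of the hyperplane class, and $P(\tX_m)$ is the sum of the isotypic parts $H^r(\tX_m)_{\chi_S}$ with $S\neq\emptyset$. On such a part $\sigma$ acts by $\chi_S(-1)=(-1)^{|S|}$.

Fix $S\neq\emptyset$, and let $\bar S$ be whichever of $S$ and $S\cup\{\infty\}$ has an even number of elements. Define a family of double covers of $\bP(R_r)$ by
\[
Y^r_S=\Big\{(f,y)\ \Big|\ 0\neq f\in R_r,\ y^2=\prod_{i\in\bar S}f(a_i)\Big\}\Big/\bC^*,
\]
where $f$ has weight $1$ and $y$ has weight $|\bar S|/2$. Let $w\zeta\in\Gamma$ map $Y^r_{S,a}$ to $Y^r_{wS,wa}$ by $(f,y)\mapsto(f,y)$. We identify $Y^1_S$ with $C_S$ by sending $(t-\tau,y)$ to $(\tau,(\sqrt{-1})^{|S|}y)$. By \eqref{values} and \eqref{degree} we have maps
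\begin{equation}\label{two maps}
\begin{aligned}
\alpha&:T_S\times\tX_m\to Y_S^r, & (c,[v:\epsilon])&\mapsto\Big(f_v,\ c\prod_{i\in\bar S}v_i\Big),\\
\beta&:(Y_S^1)^r\to Y_S^r, & (f_\nu,y_\nu)_{\nu=1}^r&\mapsto\Big(\prod_\nu f_\nu,\ \prod_\nu y_\nu\Big).
\end{aligned}
\end{equation}
Both commute with $\Gamma$; in the case of $\alpha$, the signs $\chi_S(\zeta)$ acquired by $c$ and by $\prod v_i$ cancel.

We claim that, over each $a\in\ars$, the map $\alpha(c,-)$ is the quotient by $\ker\chi_S\subset D$. Likewise, for $r\geq1$, the map $\beta$ is the quotient by the subgroup of $\{\pm1\}^r\rtimes S_r$ on which the product of the signs is $1$. Indeed, the points of $\tX_{m,a}$ above a given $[f]\in\bP(R_r)$ form one orbit of $D$. By unique factorization, the points of $(Y^1_{S,a})^r$ above $[f]$ form one orbit of $\{\pm1\}^r\rtimes S_r$. These groups act on $y$ through $\chi_S$ and through the product of the signs, respectively. This proves the claim where $y\neq0$. Where $y=0$, some $v_i$ with $i\in\bar S$, respectively some $y_\nu$, vanishes. Changing its sign fixes the point and does not belong to the subgroup of index two, so that subgroup is already transitive. The claim follows.

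Let $H^*(Y^r_S)^-$ be the part on which $y\mapsto-y$ acts by $-1$. The cohomology of a quotient by a finite group is the invariant cohomology. So the claim and the K\"unneth formula give isomorphisms
\[
L_S\otimes H^*(\tX_m)_{\chi_S}\ \xleftarrow{\ \alpha^*\ }\ H^*(Y_S^r)^-\ \xrightarrow{\ \beta^*\ }\
\big((H^*(Y^1_S)^-)^{\otimes r}\big)^{S_r}=\wedge^rH_S .
\]
The last equality holds because $H^*(Y_S^1)^-=H_S$ lies in degree one. When $r=0$, the map $\beta^*$ is still an isomorphism, since $\beta$ picks out one of the two points of $Y^0_{S,a}$. Tensoring with $L_S$ and summing over $S$ proves the proposition.
\end{proof}

\section{Monodromy of the families of quadrics}\label{sec-monodromy}

In this section we decompose $P(X_m)$ and $P(\tX_m)$ into irreducible local systems.

Let $H$ be a symplectic vector space of dimension $2g$. For $0\leq j\leq g$, let $\wedge^j_\prim H\subset\wedge^jH$ be the kernel of contraction with the symplectic form. Recall from \cite[\S17.2]{FH} that these are pairwise non-isomorphic irreducible representations of $Sp(H)$, namely the trivial one and the fundamental ones, and that there is a canonical decomposition
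\begin{equation}\label{Lefschetz}
\wedge^rH\cong\bigoplus_{\substack{0\leq j\leq\min(r,\,2g-r)\\ j\equiv r\bmod 2}}\wedge^j_\prim H .
\end{equation}
If $|S|=d$, then $C_S$ has genus $\lfloor(d-1)/2\rfloor$. For $1\leq d\leq N$ and $0\leq j\leq\lfloor(d-1)/2\rfloor$ we define equivariant local systems
\[
M_{d,j}=\bigoplus_{|S|=d}\wedge^j_\prim H_S\otimes L_S,\qquad
E^N_{ij}=M_{2i,j},\qquad \tE^N_{ij}=M_{2i-1,j}.
\]

These agree with the local systems of the same name in \cite[\S4]{CVX}. There the summand indexed by $S$ is labelled by a character $\chi$ with support $S$ if $|S|$ is even, and $S\cup\{N+1\}$ if $|S|$ is odd. Its curve is $C_S$ in both cases. Its rank one factor $V_\chi$ is defined by the torsor $\{c_i^2=p'(a_i)\}/\pm1$, and equals $L_S$ in the first case and $L_{S^c}$ in the second (with $L_\emptyset=\bC$). By \eqref{complement} it is isomorphic to $L_S$ in both.

\begin{thm}\label{decomposition}
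Let $1\leq m\leq N-1$. As representations of $\pi_1^K(\grs,a)$,
\begin{align*}
P(X_m)&\cong\bigoplus_{N-m+1\leq2i\leq N}\ \bigoplus_jE^N_{ij},\\
P(\tX_m)^{\sigma=-1}&\cong\bigoplus_{N-m+1\leq2i\leq N+1}\ \bigoplus_j\tE^N_{ij},
\end{align*}
where $j\equiv N-m-1\bmod2$ and $0\leq j\leq\min(N-m-1,\,2i+m-N-1)$.
\end{thm}

\begin{thm}\label{irreducible}
Each $M_{d,j}$ is irreducible, and it has infinite monodromy if $j>0$. For $(d,j)\neq(d',j')$, we have $M_{d,j}\cong M_{d',j'}$ if and only if $j=j'=0$ and $d+d'=N$.
\end{thm}

\subsection{Proof of Theorem \ref{decomposition}}
In Proposition \ref{wedge}, the summands with $|S|=2i$ make up $P(\tX_m)^{\sigma=1}=P(X_m)$, and those with $|S|=2i-1$ make up $P(\tX_m)^{\sigma=-1}$. In both cases $C_S$ has genus $g=i-1$. Now apply \eqref{Lefschetz}, noting that $2g-r=2i+m-N-1$.\qed

\subsection{Proof of Theorem \ref{irreducible}}
We first show that the pure braid group $\pi_1(\ars,a)$ has Zariski dense image in $Sp(H)$, where $H=H_{S,a}$ has dimension $2g>0$. Translating all the $a_i$ by the same amount changes neither $C_S$ nor $T_S$, so we may ignore the condition $\sum a_i=0$.

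Since $|S|\geq2g+1$, we can join one of the points $a_i$, $i\in S$, to $2g$ others by smooth arcs. We choose them to start in distinct directions, to be otherwise disjoint, and to contain none of $a_1,\dots,a_N$ in their interiors. Their preimages in $C_{S,a}$ are circles, any two of which cross exactly once. Let $\delta_1,\dots,\delta_{2g}\in H$ be the dual classes. Modulo $2$ their intersection matrix is $I+J$, where $J$ has all entries $1$, and $(I+J)^2\equiv I$. So they form a basis of $H$.

By the Picard--Lefschetz formula, the full twist of the two ends of the $\nu$-th arc acts on $H$ as the transvection $h\mapsto h\pm2(h,\delta_\nu)\delta_\nu$. Identify $\mathfrak{sp}(H)$ with $\on{Sym}^2H$. The Lie algebra of the Zariski closure of the monodromy group then contains every $\delta_\nu^2$. It also contains $[\delta_\mu^2,\delta_\nu^2]$, which for $\mu\neq\nu$ is a nonzero multiple of $\delta_\mu\delta_\nu$. So it is all of $\mathfrak{sp}(H)$.

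It follows that each summand $\wedge^j_\prim H_S\otimes L_S$ is irreducible under the pure braid group; for $g=0$ this is trivial. If $j>0$, the twists above act on it with infinite order, because the simple Lie algebra $\mathfrak{sp}(H)$ acts faithfully on $\wedge^j_\prim H$.

The group $D\cap K$ acts on this summand by $\chi_S$, and $\chi_{S'}$ agrees with $\chi_S$ on $D\cap K$ only for $S'=S$ or $S'=S^c$. As $N$ is odd, $|S^c|\neq|S|$. So the summands of $M_{d,j}$ are its isotypic components for $D\cap K$. They are permuted transitively by $\Gamma$, and therefore $M_{d,j}$ is irreducible.

For the same reason, an isomorphism $M_{d,j}\cong M_{d',j'}$ carries the summand indexed by $S$ to the one indexed by $S$ or by $S^c$. In the first case $d=d'$, and $j=j'$ by density. In the second case $d+d'=N$. A twist of two points of $S$ acts trivially on $H_{S^c}$, hence by a sign on the summand indexed by $S^c$. This forces $j=0$, and by symmetry $j'=0$. The converse is \eqref{complement}.\qed

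\section{Supports of the Fourier transforms}\label{sec-FT}

In this section we identify $\fg_1$ with its dual by the trace form and prove the main theorem.

\begin{thm}\label{support}
For all $d$ and $j$, the support of $\fF(\IC(\fg_1,M_{d,j}))$ is contained in $\cN_1^3$.
\end{thm}

A constructible complex on a complex vector bundle is called monodromic if its cohomology sheaves are locally constant on the $\bC^*$-orbits. This property passes to perverse cohomology sheaves and to their subquotients. We use three standard properties of the Fourier--Sato transform $\fF$ of such complexes. All functors are derived.
\begin{enumerate}
\item[(F1)] With the usual shift, $\fF$ is an equivalence which is exact for the perverse $t$-structures \cite[Theorem 3.7.9, Proposition 10.3.18]{KS}.
\item[(F2)] $\fF$ commutes with direct image along a proper change of base \cite[Proposition 3.7.13]{KS}.
\item[(F3)] If $u$ is a map of vector bundles over the same base and ${}^tu$ is its transpose, then $\fF\circ u^*\cong({}^tu)_!\circ\fF$ up to shift \cite[Proposition 3.7.14]{KS}.
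\end{enumerate}
The theorem will follow from the next statement about the map $\pi:Z_m\to\fg_1$.

\begin{proposition}\label{FT of Z}
The complex $\pi_*\bC$ is monodromic, and the support of $\fF(\pi_*\bC)$ is contained in $\cN_1^3$.
\end{proposition}

\subsection{Proof of Proposition \ref{FT of Z}}
For $U\in\OGr_k$ let
\[
\Sigma_U=\{z\in\fg_1\mid zU\subset U\}.
\]
As $K$ is transitive on $\OGr_k$, these spaces form a subbundle $\Sigma$ of $\fg_1\times\OGr_k$. Let $u:\fg_1\times\OGr_k\to\mathcal Q$ be the quotient by $\Sigma$.

The conditions \eqref{Z} are preserved when $x$ is replaced by $x+z$ with $z\in\Sigma_U$. Indeed, $U+xU$ does not change. For $v\in U$, neither does $q_1(v)=\langle xv,v\rangle$, since $U$ is isotropic. If $q_1|_U=0$, then $xU\subset U^\perp$, and so $q_2(v)=\langle xv,xv\rangle$ does not change either.

Hence $Z_m$ is the pullback along $u$ of the finite map $Z_m/\Sigma\to\mathcal Q$. Let $\mathcal G$ be the direct image of the constant sheaf under this finite map. By proper base change,
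\[
\pi_*\bC\cong\on{pr}_*u^*\mathcal G,\qquad\text{where }\on{pr}:\fg_1\times\OGr_k\to\fg_1 .
\]
Both $\mathcal G$ and $\pi_*\bC$ are monodromic, since $Z_m$ is stable under $(x,U,\ell)\mapsto(s^2x,U,s^e\ell)$ for $s\in\bC^*$. By (F2) and (F3) we have, up to shift,
\[
\fF(\pi_*\bC)\cong\on{pr}_*({}^tu)_!\,\fF(\mathcal G).
\]
Here ${}^tu$ is the inclusion of the orthogonal complement $\Sigma^\perp$ in $\fg_1\times\OGr_k$. So the support lies in the closed set $\on{pr}(\Sigma^\perp)$.

It remains to see that $y^3=0$ if $y\in\fg_1$ is orthogonal to $\Sigma_U$. Let $\fp\subset\mathfrak{sl}(V)$ be the parabolic subalgebra that stabilizes the flag $U\subset U^\perp$. It is stable under transposition, so $\fp=(\fp\cap\fg_0)\oplus\Sigma_U$. Since $y$ is orthogonal to $\fg_0$, it is orthogonal to all of $\fp$, and therefore lies in the nilradical of $\fp$. This means that $yV\subset U^\perp$, $yU^\perp\subset U$ and $yU=0$.\qed

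\subsection{Proof of Theorem \ref{support}}
Take $m=N-1-j$, so that $r=j$. By Proposition \ref{wedge}, $M_{d,j}$ is a subsystem of $H^r(\tX_m)$. It is irreducible by Theorem \ref{irreducible}, and it remains so when the equivariance is forgotten, because $K$ is connected. By Proposition \ref{X=Z}, the perverse sheaf
\[
\mathcal A={}^pH^{r+\dim\fg_1}(\pi_*\bC)
\]
restricts on $\grs$ to $H^r(\tX_m)[\dim\fg_1]$. Hence $\IC(\fg_1,M_{d,j})$ is a composition factor of $\mathcal A$. By (F1), its Fourier transform is a composition factor of ${}^pH^{r+\dim\fg_1}(\fF(\pi_*\bC))$, which has support in $\cN_1^3$ by Proposition \ref{FT of Z}.\qed

\subsection{The map to nilpotent orbits}
The group $K$ has finitely many nilpotent orbits in $\fg_1$ \cite{KR}. So by Theorem \ref{support}, the simple equivariant perverse sheaf $\fF(\IC(\fg_1,M_{d,j}))$ equals $\IC(\bar{\mathcal O},\mathcal E)$ for a unique orbit $\mathcal O\subset\cN^3_1$ and a unique irreducible equivariant local system $\mathcal E$ on $\mathcal O$. By Theorem \ref{irreducible}, the local systems
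\[
E^N_{ij}\ \ (0\leq j<i\leq n),\qquad \tE^N_{ij}\ \ (1\leq j<i\leq n+1),\qquad \tE^N_{n+1,0}\cong\bC
\]
represent each isomorphism class among the $M_{d,j}$ exactly once. As $\fF$ is an equivalence, they give distinct pairs $(\mathcal O,\mathcal E)$. This is the injection \cite[(1.2)]{CVX}.

\end{document}
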